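\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\D}{\mathcal D}
\newcommand{\hC}{\widehat{\mathcal C}}

\begin{document}

\title{Structure functions of a passive scalar in a random shear flow:
Nonperturbative asymptotics, a second scaling range and probability tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary statistics of a scalar, forced at a large scale $L$ and advected by a Gaussian shear flow of the Avellaneda--Majda type, is analysed rigorously. The space dimension $d\ge2$ and the effective roughness exponent $0<\xi<2$ are arbitrary, and the correlation time of the velocity may be zero, finite or infinite. The leading asymptotic form of every structure function $S_{2n}$, amplitude included, is obtained throughout the inertial range. It differs in two respects from the renormalization group prediction of Antonov and Malyshev. Along the flow, $S_{2n}\propto r_\parallel^{2n}$; the predicted power $r_\parallel^{2n/(1+\xi/2)}$ has zero amplitude. Across the flow, the predicted law $r_\perp^{2n}$ holds only below a length $\lambda\propto L^{2/(2+\xi)}$, above which $S_{2n}\propto(Lr_\perp^{1-\xi/2})^n$. In the rapid-change regime, which contains the Kolmogorov point, matching upper and lower bounds on the scaling functions are proved uniformly in $n$. They give the exact tail exponents of the scalar increments. For the Kolmogorov point in $d=3$ these are $5/3$ along the flow, and $10/9$ and $20/13$ in the two transverse ranges.
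\end{abstract}

\section{Introduction}\label{sec:intro}

Advection of a passive scalar by a Gaussian velocity is one of the few problems in which ideas about turbulent scaling can be tested by calculation \cite{FGV}. The central objects are the structure functions
\begin{equation}
S_{2n}({\bf r})=\langle[\theta(t,{\bf x}+{\bf r})-\theta(t,{\bf x})]^{2n}\rangle
\end{equation}
at separations between the dissipation length $\ell$ and the integral scale $L$. For Kraichnan's isotropic ensemble, their anomalous exponents were calculated by the zero-mode method \cite{GK,CFKL}, and then by the renormalization group (RG) combined with the operator product expansion \cite{AAV}.

At the opposite extreme of anisotropy stands the ensemble of Avellaneda and Majda \cite{AvM}. There the velocity has a fixed direction and varies only across it. Antonov and Malyshev \cite{AM} treated the forced problem in this ensemble by the RG. Let $\xi$ be the roughness exponent of the velocity and $\Delta=1+\xi/2$. Their main conclusion is that in the inertial range $S_{2n}$ does not depend on $L$, and that
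\begin{equation}
S_{2n}\propto r_\perp^{2n}\quad(r_\parallel=0),\qquad
S_{2n}\propto r_\parallel^{2n/\Delta}\quad(r_\perp=0).
\label{old}
\end{equation}
The derivation resums a perturbation series and leaves the scaling functions undetermined. The method was later extended to vector fields \cite{AG}.

Rigorous work on shear flows has mostly concerned other quantities. The mean scalar and the dispersion of particles were studied in \cite{AvM,ZG}; see also \cite{ES} and the review \cite{MK}. The closest precedent for correlations of all orders is Majda's theory \cite{Majda} of a freely decaying scalar in a white-in-time shear. Probability tails are known for decay in a linear shear \cite{BM,VE}. Decay rates in rough or stochastic shear flows are obtained in \cite{CCW,GG,CHV}. To my knowledge, neither the stationary structure functions of all orders nor the tails of the increments have been determined rigorously for the ensembles of \cite{AM}.

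The present paper does this without perturbation theory. Take the diffusivity and $\ell$ as units, let the forcing have scale $L$ in all directions, and put $\lambda=L^{1/\Delta}$. This length lies inside the inertial range. We prove that, as $L\to\infty$ and $r/L\to0$,
\begin{equation}
S_{2n}\simeq
\begin{cases}
A_n^\perp\,r_\perp^{2n}, & r_\parallel=0,\ r_\perp\ll\lambda,\\[2pt]
A_n^\parallel\,\lambda^{-n\xi}r_\parallel^{2n}, & r_\perp=0,\\[2pt]
K_n\,[\mu(0)Lr_\perp^{1-\xi/2}]^n, & r_\perp\gg\lambda.
\end{cases}
\label{new}
\end{equation}
Here $\simeq$ means that the ratio tends to one, and $\mu$ is the longitudinal spectrum of the forcing. The amplitudes are finite and positive, and are given by path integrals. The first line proves the first law in (\ref{old}) on part of the inertial range. The third line replaces that law on the remaining part. The second line disproves the second law in (\ref{old}).

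The exponents in (\ref{new}) are linear in $n$, but the statistics is not Gaussian. In the rapid-change regime we find the sharp growth of the scaling functions with $n$, and hence the tails of the increments in all three ranges.

Sections~\ref{sec:model} and~\ref{sec:fp} introduce the model and its fixed points. The Feynman--Kac representation used there goes back to \cite{AvM,Majda}, and averaging over the forcing first is a standard device \cite{FGV}. Section~\ref{sec:decay} contains the main estimate, on the decay of high moments of a Fourier mode. Section~\ref{sec:incr} bounds the increments of a mode. The results are the two-sided bound (\ref{twosided}) in section~\ref{sec:bounds}, the asymptotic formulas (\ref{main})--(\ref{outer}) in section~\ref{sec:IR}, and the tail exponents (\ref{alphas}) in section~\ref{sec:tails}. Section~\ref{sec:conc} compares them with the RG picture.

\section{Description of the model and the Lagrangian formulation}\label{sec:model}

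Let $x\in\mathbb R$ be the coordinate along the flow and $y\in\mathbb R^D$, $D=d-1\ge1$, the coordinates across it. The scalar obeys
\begin{equation}
\partial_t\theta+v(t,y)\partial_x\theta=\nu_0(\partial_y^2+f\partial_x^2)\theta+\zeta ,
\end{equation}
with $f>0$ fixed. The forcing $\zeta$ is centred Gaussian and independent of $v$, with covariance $\delta(t-t')\,\mathcal C(({\bf x}-{\bf x}')/L)$. We write
\[
\mathcal C(x,y)=\int dk\,dq\,\hC(k,q)e^{ikx+iq\cdot y},\qquad \mu(k)=\int dq\,\hC(k,q).
\]
Here $\hC\ge0$ is an even Schwartz function with integral one. We assume $\mu(0)>0$, which is automatic for isotropic forcing.

The velocity is centred Gaussian. In \cite{AM} its spectral density at frequency $\omega$ and transverse wave vector $\kappa$ is proportional to $|\kappa|^{5-d-\varepsilon-\eta}/(\omega^2+\gamma^2)$, with $\gamma=u|\kappa|^{2-\eta}$. We put
\[
\xi=\varepsilon-\max(\eta,0),\qquad \Delta=1+\xi/2,
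\]
and assume $0<\xi<2$. Choose units in which $\nu_0=1$ and the density is
\begin{equation}
\D(\omega,\kappa)=(\kappa^2+m^2)^{-(D+\xi)/2}\times
\begin{cases}
\gamma^2/(\omega^2+\gamma^2), & \eta\ge0\quad\text{(case R)},\\
2\gamma\kappa^2/(\omega^2+\gamma^2), & \eta<0\quad\text{(case F)}.
\end{cases}
\label{spec}
\end{equation}
This defines the unit of length $\ell$. Case R includes $u=\infty$, the rapid-change model; if its amplitude is $D_0$, then $\ell=(\nu_0/D_0)^{1/\xi}$. Case F includes $u=0$, the frozen velocity, for which the last factor is $2\pi\kappa^2\delta(\omega)$. The infrared cutoff is smooth here, whereas it is sharp in \cite{AM}. We take $0\le m\le1$ with $mL$ bounded; $m=0$ is allowed.

Angular brackets denote averages over $v$ and $\zeta$, and $\|F\|_p=\langle|F|^p\rangle^{1/p}$. Positive constants $c,C$ may depend on $d,\xi,\eta,u,f$ and $\mathcal C$. They never depend on $L$ or $m$, and they depend on the order of a moment only if a subscript says so.

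For a measure $h$ on space-time, the Gaussian variable $v(h)=\int v\,dh$ has variance
\[
V(h)=(2\pi)^{-d}\int d\omega\,d\kappa\,\D\,|\hat h|^2 .
\]
Let $B$ be a Brownian motion in $\mathbb R^D$ with generator $\partial_y^2$, and let $\E_y$ be its expectation when $B_0=y$. Define
\[
X_{s,t}=v(h_{s,t})=\int_s^t[v(s',B_{s'})-\iota\,v(s',0)]\,ds' ,
\]
where $\iota=1$ in case R and $\iota=0$ in case F. The subtracted term is the same for all paths and drops out of the structure functions. We have
\begin{equation}
\E_y\langle X_{s_1,s_2}^2\rangle\le Cs^{\Delta}\qquad(0\le s_1\le s_2\le s,\ |y|^2\le s).
\label{var}
\end{equation}
In case R this holds because $\D\le|\kappa|^{-D-\xi}$, so that $V\le C\int_0^s|B_{s'}|^\xi ds'$. In case F the average over $B$ is at most
\begin{equation}
C\int d\kappa\,|\kappa|^{2-D-\xi}\min(s^2,s/\kappa^2)=C's^\Delta .
\label{varF}
\end{equation}

Now solve the equation along backward characteristics, and use the fact that $-v(-t,y)$ has the same law as $v(t,y)$. At fixed $v$, the increment of $\theta$ over ${\bf r}=(x,y)$ is linear in $\zeta$ and hence centred Gaussian. Odd moments therefore vanish, and
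\begin{gather}
S_{2n}=(2n-1)!!\,\langle\sigma^{2n}\rangle,\qquad
\sigma^2=\int\Pi(dk\,dq)\int_0^\infty dt\,|e^{ikx}\psi_{k,q}(t,y)-\psi_{k,q}(t,0)|^2,
\label{rep}\\
\psi_{k,q}(t,y)=e^{-fk^2t}\,\E_y\exp(ikX_{0,t}+iq\cdot B_t).
\end{gather}
Here $\Pi$ is the spectral measure of $\mathcal C({\bf x}/L)$. A rough velocity is understood as the limit of smoothed ones, under which $X$ converges in mean square by (\ref{var}). If the forcing has acted for a finite time, starting from $\theta=0$, the $t$ integral is truncated. Thus (\ref{rep}) is the monotone long-time limit.

Note that $|\psi|\le1$ and that the law of $|\psi(t,y)|$ does not depend on $y$. Joint moments of the $\psi$'s are computed with independent paths $B^j$, from
\begin{equation}
\Big\langle\exp\Big(i\sum_jk_jv(h^j)\Big)\Big\rangle=\exp\Big\{-\tfrac12V\Big(\sum_jk_jh^j\Big)\Big\}.
\label{replica}
\end{equation}

\section{Scale transformations and the fixed points}\label{sec:fp}

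The substitution $y=by'$, $t=b^2t'$, $x=b^\Delta x'$, $\theta=b\theta'$ preserves the form of the model. It rescales the arguments of $\mathcal C$ and acts on the other parameters by
\begin{equation}
(m,f,u)\to(mb,\ fb^{-\xi},\ ub^\eta).
\label{scale}
\end{equation}
By the \emph{fixed point} we mean the ensemble with $m=f=0$ and with $u=\infty$ for $\eta>0$, $u=0$ for $\eta<0$, and $u$ unchanged for $\eta=0$.

Suppose the parameters tend to their fixed-point values, while the times, the $k_j$ and the starting points are held fixed. Then $V$ in (\ref{replica}) converges in mean over the paths. In case R this is dominated convergence. In case F dominated convergence applies to $|\kappa|\le P$, and the rest has mean $O(P^{-\xi})$ uniformly, by (\ref{varF}). Hence all joint moments of the $\psi$'s converge. This remains true if an integrable weight is attached to each path.

At the fixed point write $\psi_k=\psi_{k,0}$ and define the scaling functions
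\begin{equation}
\begin{gathered}
\sigma^2(x,y;\mu)=\int dk\,\mu(k)\int_0^\infty dt\,|e^{ikx}\psi_k(t,y)-\psi_k(t,0)|^2,\\
\Phi_n(x,y)=(2n-1)!!\,\langle\sigma^{2n}(x,y;\mu)\rangle .
\end{gathered}
\label{Phi}
\end{equation}
Their growth with $n$ involves the exponent
\begin{equation}
\beta=\frac{\xi}{d_*\Delta},\qquad
d_*=\begin{cases}d+1&\text{in case R},\\ d-1&\text{in case F}.\end{cases}
\label{beta}
\end{equation}
Its meaning is as follows. A mode with $k=1$ survives for a time $T$ if the velocity is unusually weak on all scales above $\rho$, where $T\rho^\xi=1$. This constrains about $(\sqrt T/\rho)^{d_*}$ Gaussian variables. Equating that number with the order $n$ of the moment gives $T=n^\beta$. Sections~\ref{sec:decay} and~\ref{sec:bounds} prove the corresponding upper and lower bounds.

\section{Decay of the Fourier modes}\label{sec:decay}

Call a length $\rho$ admissible if $1\le\rho\le1/m$. At a fixed point every $\rho>0$ is admissible. Put $\delta=1/(2d+4)$. We prove that, for admissible $\rho$ and all $n\ge1$,
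\begin{equation}
\|\psi_{k,q}(t,0)\|_{2n}\le C\exp\{-c(k^2\rho^\xi t)^\delta\}
\qquad\text{if }|k|\rho^\Delta\le n^{-1/d_*}.
\label{decay}
\end{equation}

Apply (\ref{scale}) with $b=\rho$. Then $\rho=1$, $m\le1$ and $|k|\le n^{-1/d_*}$. The parameter $u$ has not decreased in case R and has not increased in case F. Put $J=\lfloor t\rfloor$ and $A=(k^2J)^\delta$. Since $|\psi|\le1$, it suffices to show that
\begin{equation}
\langle|\psi|^{2n}\rangle\le C^ne^{-cAn}
\label{goal}
\end{equation}
when $A$ exceeds a large constant.

\emph{Step 1: reduction to cells.} Put $H=1$ in case R and $H=\lceil1/u\rceil$ in case F. By (\ref{spec}), for some integer $N$,
\[
1/\D\le CH^{-1}(1+H^2\omega^2)(|\kappa|^N+|\kappa|^{-N}).
\]
Choose a nonzero $\varphi=(\partial^2)^N\varphi_0$ with $|\varphi|\le1$, where $\varphi_0$ is smooth and supported inside the unit cube. Choose a smooth $\chi$ supported in $(-1,2)$ and equal to one on $[0,1]$. For $Q=(i,j)\in\mathbb Z\times\mathbb Z^D$, the functions
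\[
\phi_Q(s,z)=\chi(s/H-3i)\,\varphi(z-j)
\]
are supported in disjoint \emph{cells}, each a unit cube times an interval of length $3H$.

The Fourier transform of $\phi=\sum a_Q\phi_Q$ is $H\hat\chi(H\omega)\hat\varphi(\kappa)$ times a trigonometric polynomial. Summing over its periods and using Parseval's identity gives $\int|\hat\phi|^2/\D\le C\sum a_Q^2$. The Cauchy--Schwarz inequality then yields $h(\phi)^2\le CV(h)\sum a_Q^2$. Therefore
\[
V(h)\ge c_1^2\sum_Qh(\phi_Q)^2,
\]
where we may take $0<c_1\le1$. For $u=0$, omit $\chi$ and the index $i$; the same argument works in space alone.

Take $2n$ independent paths from the origin and put $h=\sum_{j=1}^n(h^j_{0,t}-h^{n+j}_{0,t})$. The terms with $\iota$ cancel, and (\ref{replica}) gives
\begin{equation}
\langle|\psi|^{2n}\rangle\le\E\prod_Q\exp\{-\tfrac12c_1^2k^2h(\phi_Q)^2\}.
\label{cells}
\end{equation}

\emph{Step 2: visits.} The time factor equals one on at least $J/3$ of the steps $[l,l+1]$, $0\le l<J$. During such a step, say that a path \emph{visits} a cell if it stays in the cube of that cell throughout $[l+\frac12,l+1]$, and is in the concentric cube of half the size at both ends of this interval. Whatever its position at time $l$, the path makes a visit with probability at least $c$. Let $N_Q$ be the number of visits to $Q$ by the first $n$ paths.

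Condition on the last $n$ paths. For the first $n$, condition on the positions at half-integer times, on which pieces are visits, and on all other pieces. The visits are then independent Brownian bridges, each conditioned to stay in its cube. So $h(\phi_Q)$ is a constant plus $N_Q$ independent variables $Z=\int\varphi(B_s-j)\,ds$, and different cells involve different variables.

Each $Z$ satisfies $|Z|\le\frac12$ and has variance at least $c$. To see the latter, fix two interior points at which $\varphi$ takes different values. The bridge spends almost all its time near either one of them with probability bounded below, uniformly in the allowed endpoints. With $Z'$ an independent copy, it follows that
\[
|\E e^{iwZ}|^2=\E\cos w(Z-Z')\le e^{-cw^2}\qquad(|w|\le1).
\]
Write each factor in (\ref{cells}) as the average of $\exp\{ic_1kg\,h(\phi_Q)\}$ over a standard normal $g$, and use the last bound when $|g|\le1$. The conditional mean of the factor is then at most $1-c\min(1,k^2N_Q)$. Hence
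\begin{equation}
\langle|\psi|^{2n}\rangle\le\E e^{-c\Sigma},\qquad \Sigma=\sum_Q\min(1,k^2N_Q).
\label{Sigma}
\end{equation}

\emph{Step 3: the visits are spread over many cells.} Call a path regular if it makes at least $c_2J$ visits and stays in the region $|z|\le A\sqrt J$ up to time $J$. For small $c_2$, a path fails to be regular with probability at most $e^{-cJ}+Ce^{-cA^2}$. Since $J\ge A$, at least $n/2$ of the first $n$ paths are regular, except with probability $C^ne^{-cAn}$.

By a \emph{block} we mean a cell in case R, and the union of all cells over one cube in case F, restricted in both cases to times in $[0,J]$. A block has volume at most $3J^{1+(D-d_*)/2}$, and at most $CA^DJ^{d_*/2}$ blocks meet the region. Put $\vartheta=AnJ^{-d_*/2}$. Since $n\le|k|^{-d_*}$,
\begin{equation}
\vartheta\le A(k^2J)^{-1/2}=A^{-(d+1)}.
\label{fraction}
\end{equation}

Fix a union of at most $An$ blocks. Its volume is at most $3\vartheta J^{1+D/2}$. From any starting time and place, the heat kernel bounds the expected time spent in it by
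\[
\min_{s>0}\big(s+Cs^{-D/2}\vartheta J^{1+D/2}\big)\le CJ\vartheta^{2/(d+1)}=:t_0 .
\]
Khas'minskii's lemma \cite{Kh} states that such a uniform bound implies $\E\exp(\mathcal T/2t_0)\le2$ for the occupation time $\mathcal T$. So the first $n$ paths together spend more than $c_2nJ/8$ in this union with probability at most $2^n\exp(-cn\vartheta^{-2/(d+1)})$.

There are at most $(CA^D/\vartheta)^{An}$ such unions of blocks meeting the region. The probability that the bound fails for any of them is thus at most
\[
2^n\exp\big\{n\big[A\ln(CA^D/\vartheta)-c\vartheta^{-2/(d+1)}\big]\big\}\le2^ne^{-An}.
\]
The last inequality holds for large $A$, because $A\le\vartheta^{-1/(d+1)}$ by (\ref{fraction}).

Outside these exceptional events, consider the cells that meet the region and have $k^2N_Q\ge1$. If there are more than $An$ of them, then $\Sigma\ge An$. Otherwise they receive at most $c_2nJ/4$ visits, since a visit lasts $\frac12$. The regular paths make at least $c_2nJ/2$ visits, so the other cells give $\Sigma\ge c_2k^2nJ/4\ge An$. With (\ref{Sigma}) this proves (\ref{goal}), and hence (\ref{decay}).

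\medskip
We shall use two consequences. At a fixed point, choose $|k|\rho^\Delta=n^{-1/d_*}$. This gives
\begin{equation}
\|\psi_k(t,0)\|_{2n}\le C\exp\{-c(n^{-\beta}|k|^{2/\Delta}t)^\delta\}.
\label{decayFP}
\end{equation}
In the original model, for $|k|\le1$ take $n=1$ and $\rho=\min(|k|^{-1/\Delta},1/m)$, and for $|k|>1$ use the factor $e^{-fk^2t}$. Since $|\psi|\le1$, we obtain for every $p\ge2$
\begin{equation}
\|\psi_{k,q}(t,0)\|_p\le C\exp\{-c_p(\Gamma t)^\delta\},\qquad
\Gamma=\min(|k|^{2/\Delta},k^2m^{-\xi}).
\label{decayM}
\end{equation}
The product $\Gamma t$ is invariant under (\ref{scale}), so (\ref{decayM}) holds with the same constants in all rescaled models.

\section{Increments of a mode across the flow}\label{sec:incr}

Fix $k\ne0$, $q$ and $p\ge2$, and put
\[
\tau=(pk^2)^{-1/\Delta},\qquad M(t)=\sup\{\|\psi(t',0)\|_{2p}:\ t'\ge\max(t-\tau,0)\}.
\]
We prove that, in any of the ensembles (\ref{spec}) and with $C$ depending only on $d$ and $\xi$,
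\begin{equation}
\|\psi(t,y)-\psi(t,0)\|_p\le CM(t)\min(1,|y|/\sqrt\tau)+|q||y|e^{-q^2t}\,{\bf 1}_{t<\tau}.
\label{lip}
\end{equation}

Since the velocity need not be differentiable, we switch it off during an initial interval. For $0<s\le\min(t,\tau)$ let
\[
\psi^s(y)=\E_yU_s(B_s),\qquad
U_s(z)=e^{-fk^2t}\,\E[\exp(ikX_{s,t}+iq\cdot B_t)\mid B_s=z].
\]
By homogeneity $\|U_s(z)\|_{2p}\le M$, where $M=M(t)$. Differentiating the heat kernel gives
\begin{equation}
\|\nabla^j\psi^s(y)\|_p\le CMs^{-j/2},\qquad j=1,2.
\label{smooth}
\end{equation}
Next,
\[
\psi^{s/2}(y)-\psi^s(y)=\E_y\big[(e^{ikX_{s/2,s}}-1)U_s(B_s)\big].
\]
The dependence on $y$ enters only through the heat kernel on $[0,s/2]$. Taking the gradient therefore inserts the weight $(B_{s/2}-y)/s$. For a fixed path $X$ is Gaussian, so $\|X\|_{2p}\le C\sqrt p\,\|X\|_2$. The Minkowski and H\"older inequalities together with (\ref{var}) give
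\[
\|\nabla(\psi^{s/2}-\psi^s)(y)\|_p\le CM\sqrt p\,|k|\,s^{\xi/4}\qquad(|y|^2\le s).
\]
Sum this over $s,s/2,s/4,\dots$, until the switching time reaches a value $s'$ with $|y|^2\le s'<2|y|^2$. In the same way, $\|\psi-\psi^{s'}\|_p\le CM\sqrt p\,|k||y|^\Delta$ at both points $0$ and $y$. Altogether,
\begin{equation}
\|(\psi-\psi^s)(y)-(\psi-\psi^s)(0)\|_p\le CM\sqrt p\,|k|\,s^{\xi/4}|y|\qquad(|y|^2\le s).
\label{rough}
\end{equation}

For $|y|^2>\tau$ the bound (\ref{lip}) is trivial, so let $|y|^2\le\tau$. Note that $\sqrt p\,|k|\tau^{\xi/4}=\tau^{-1/2}$. If $t\ge\tau$, use (\ref{smooth}) and (\ref{rough}) with $s=\tau$. If $t<\tau$, then $M=1$ and $\psi^t(y)=e^{iq\cdot y-(q^2+fk^2)t}$, which accounts for the last term of (\ref{lip}). The increment of $\psi-\psi^t$ is bounded by (\ref{rough}) when $|y|^2\le t$. When $|y|^2>t$, it is at most $C\sqrt p\,|k||y|^\Delta\le C|y|/\sqrt\tau$ by (\ref{var}). This proves (\ref{lip}).

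The same two estimates give, for $|y|^2\le s\le\min(t,\tau)$,
\begin{equation}
\|\psi(t,y)-\psi(t,0)-y\cdot\nabla\psi^s(0)\|_p\le C|y|\big(\sqrt p\,|k|s^{\xi/4}+|y|/s\big).
\label{diff}
\end{equation}
Let first $y\to0$ and then $s\to0$. We conclude that $\psi$ is differentiable at $y=0$ in the norm $\|\cdot\|_p$, with $\nabla\psi=\lim_{s\to0}\nabla\psi^s$. The convergence is uniform over the ensembles.

\section{Scaling functions of arbitrary order}\label{sec:bounds}

In this section we work at a fixed point. Let $|x|\le1$ and $Y=n^{1/(2+\xi)}|y|$. The result is
\begin{equation}
c\ \le\ \frac{\Phi_n(x,y)^{1/n}}{n^{1+\beta}\,\big[x^2+\min(Y^2,Y^{1-\xi/2})\big]}\ \le\ C .
\label{twosided}
\end{equation}
\emph{In case R both bounds hold for all $n\ge1$ and all $(x,y)\neq0$ with $|x|\le1$. In case F the upper bound holds in the same generality, and the lower bound holds if $y=0$ or $n=1$.} Since $[(2n-1)!!]^{1/n}$ is comparable to $n$, the task is to estimate $\|\sigma\|_{2n}^2$.

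\subsection{The upper bound}

Take $p=2n$ in (\ref{lip}). By (\ref{decayFP}), $\int_0^\infty M^2dt\le Cn^\beta|k|^{-2/\Delta}$. Minkowski's inequality in (\ref{Phi}) gives
\[
\|\sigma\|_{2n}^2\le Cn^\beta\int dk\,\mu(k)\big[x^2|k|^{2-2/\Delta}+\min(|k|^{-2/\Delta},Y^2)\big].
\]
The last term integrates to at most $Y^2$. As $\mu$ is bounded and $2/\Delta>1$, it also integrates to at most $CY^{2-\Delta}=CY^{1-\xi/2}$. This proves the upper bound.

\subsection{Long periods of weak shear}

For every sufficiently small $c_0>0$, and with $T=c_0n^\beta$, the event
\begin{equation}
\mathcal A=\Big\{\int_0^T|\psi_k(t,0)-1|^2dt\le T/100\ \text{ for all }|k|\le2\Big\}
\label{calm}
\end{equation}
has probability at least $e^{-Cn}$. The proof uses the familiar link between finite-rank approximation and Gaussian small-ball probabilities \cite{LL}.

Rescale so that $T=1$. The range of $k$ becomes $k^2\le4c_0^\Delta n^{a}$, where $a=\xi/d_*$. Choose $R$ so that the set $\Omega$ of paths with $\sup_{s\le1}|B_s|\le R$ has probability at least $1-1/800$. Then
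\begin{equation}
\int_0^1|\psi_k-1|^2dt\le\frac1{200}+k^2\mathcal Q,\qquad
\mathcal Q=\int_0^1\E_0[{\bf 1}_\Omega X_{0,t}^2]\,dt .
\label{Q}
\end{equation}
The Karhunen--Lo\`eve expansion gives $\mathcal Q=\sum_j\Lambda_jg_j^2$, with independent standard normal $g_j$ and decreasing $\Lambda_j\ge0$. Moreover, $\sum_{j>N}\Lambda_j$ is the least mean-square error, averaged over $t$ and $B$, in approximating ${\bf 1}_\Omega X_{0,t}$ within an $N$-dimensional space of Gaussian variables. For each integer $P\geq1$ we exhibit a space of dimension at most $CP^{d_*}$ with error at most $CP^{-\xi}$.

In case R, divide time into steps of length $P^{-2}$ and round $t$ down to a whole number of steps. On each step replace $B_s$ by the point $z$ of $P^{-1}\mathbb Z^D$ nearest to its initial position. The result lies in the span of the integrals of $v(s,z)-v(s,0)$ over single steps, and at most $CP^{D+2}$ of these occur. Since $\D\le|\kappa|^{-D-\xi}$, the error is at most $C(P^{-\xi}+P^{-2})$.

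In case F, $X_{0,t}=v(h)$ with $h=\int_0^t\delta_{B_s}ds$. For distributions supported in a fixed ball, $V(h)$ is at most a constant times the squared Sobolev norm of index $(2-D-\xi)/2$. This is because $|\kappa|^{2-D-\xi}$ is locally integrable and that norm controls $\sup_{|\kappa|\le1}|\hat h|$. Expand $h$ in a Fourier series on a cube of side $6R$ and keep the terms with $|\kappa|\le P$, at most $CP^D$ in number. Multiply them by a smooth cutoff equal to one for $|z|\le R$ and to zero for $|z|\ge2R$. Since $\E_0|\hat h(\kappa)|^2\le2/\kappa^2$, the error is at most $C\sum_{|\kappa|>P}|\kappa|^{-D-\xi}\le CP^{-\xi}$.

Thus $\sum_{j>N}\Lambda_j\le CN^{-a}$, and so $\Lambda_j\le Cj^{-1-a}$. Impose the conditions
\[
g_j^2\le(j/n)^{1+a}\quad(j\le n),\qquad \sum_{j>n}\Lambda_jg_j^2\le2\sum_{j>n}\Lambda_j .
\]
They hold with probability at least $\frac12c^n(n!/n^n)^{(1+a)/2}\ge e^{-Cn}$, and they imply $\mathcal Q\le Cn^{-a}$. For small $c_0$ the right side of (\ref{Q}) is then at most $1/100$, as required.

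\subsection{The lower bound}

Let $\sigma_1$ be $\sigma$ with $\mu$ replaced by ${\bf 1}_{[1,2]}$, and put $\mathcal N(x,y)=\|\sigma_1(x,y)\|_{2n}$. On $\mathcal A$,
\[
\sigma_1^2(x,0)\ge cT\int_1^2|e^{ikx}-1|^2dk .
\]
Since ${\rm Prob}(\mathcal A)^{1/n}\ge e^{-C}$, this gives
\begin{equation}
\mathcal N(x,0)^2\ge cn^\beta\min(1,x^2).
\label{lowx}
\end{equation}

For a transverse increment we add a localized jet to the velocity. Put $\rho=n^{-1/(2+\xi)}$ and suppose first that $|y|\ge\rho$. Take $c_0$ so small that a path moves by more than $\rho/3$ within time $c_0\rho^2$ with probability at most $10^{-3}$. Let $\chi_1$ be smooth, supported in $(0,c_0/2)$ and of integral one. Let $\chi_2$ be the Laplacian of a smooth function that equals $|z|^2/2D$ for $|z|\le\frac13$ and vanishes for $|z|\ge\frac23$. Set
\[
v_1=\rho^{-2}\chi_1(s/\rho^2)\chi_2(z/\rho)\quad\text{in case R},\qquad
v_1=\chi_2(z)/c_0\quad\text{in case F with }n=1 .
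\]
In case R the squared Cameron--Martin norm of $v_1$ is $I=(2\pi)^{-d}\int|\hat v_1|^2/\D$. It is finite because $\hat\chi_2=O(\kappa^2)$, and by scaling $I=C\rho^{-2\Delta}=Cn$. In case F it is the corresponding spatial integral, a finite constant.

Let $1\le k\le2$ and $T/2\le t\le T$, and disregard the common phase due to $\iota$. Apart from paths of probability $10^{-3}$, the shift $v\to v+v_1$ leaves the phase of a path from $y$ unchanged. With the same exception, it adds to every path from $0$ one and the same phase, which is $k$ in case R and $kt/c_0$ in case F. This phase lies in $[\frac12,2]$. Marking the shifted field by a tilde, we get
\[
|\tilde\psi_k(t,y)-\tilde\psi_k(t,0)|+|\psi_k(t,y)-\psi_k(t,0)|\ge0.49\,|\psi_k(t,0)|-0.004 .
\]
On $\mathcal A$ the norm of $\psi_k(t,0)$ in $L^2([1,2]\times[T/2,T])$ is at least $0.6\sqrt T$. Hence $\tilde\sigma_1(0,y)+\sigma_1(0,y)\ge\sqrt T/4$ on $\mathcal A$, and
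\[
\|\tilde\sigma_1\|_n+\|\sigma_1\|_n\ge c\sqrt T .
\]
By the Cameron--Martin formula, the shifted law has a density whose second moment is $e^{I}$. The Cauchy--Schwarz inequality gives $\|\tilde\sigma_1\|_n\le e^{I/2n}\|\sigma_1\|_{2n}$. Therefore
\begin{equation}
\mathcal N(0,y)^2\ge cn^\beta\qquad(|y|\ge\rho).
\label{lowy}
\end{equation}

Other separations follow from the triangle inequality. The quantity $\sigma_1$ is an $L^2$ distance between two points, and its law is translation invariant. So $\mathcal N$ is subadditive and even. It is also even in $x$ alone, by the symmetry $v\to-v$. It follows that
\[
\mathcal N(0,y)\ge\mathcal N(0,jy)/j,\qquad
2\mathcal N(x,y)\ge\max\{\mathcal N(2x,0),\mathcal N(0,2y)\}.
\]
With $j=\lceil\rho/|y|\rceil$, the bounds (\ref{lowx}) and (\ref{lowy}) yield $\mathcal N(x,y)^2\ge cn^\beta\min(1,x^2+Y^2)$.

Finally, $\mu\ge c$ on $[b^{-\Delta},2b^{-\Delta}]$ for all $b$ above some $b_0$. Restricting (\ref{Phi}) to this interval and rescaling gives
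\[
\|\sigma(x,y;\mu)\|_{2n}^2\ge cn^\beta b^{2-\Delta}\min(1,\ x^2b^{-2\Delta}+Y^2b^{-2}).
\]
The choice $b=b_0\max(1,Y)$ completes the proof of (\ref{twosided}).

\section{Inertial-range behaviour of the structure functions}\label{sec:IR}

We return to the original model. Define, at its fixed point,
\begin{align}
A_n(x,y)&=(2n-1)!!\,\Big\langle\Big(\int dk\,\mu(k)\int_0^\infty dt\,|ikx\psi_k(t,0)+y\cdot\nabla\psi_k(t,0)|^2\Big)^n\Big\rangle,
\label{An}\\
K_n&=(2n-1)!!\,\langle\sigma^{2n}(0,e;1)\rangle .
\label{Kn}
\end{align}
Here $e$ is a unit vector, and in (\ref{Kn}) the weight $\mu$ is replaced by $1$. Thus $K_n$ does not depend on the forcing, and $A_n$ is a homogeneous polynomial of degree $2n$.

\emph{Fix $n$, and let $L\to\infty$ and $r/L\to0$ in any manner, with ${\bf r}\ne0$ and $mL$ bounded. Then, in both cases R and F,}
\begin{equation}
S_{2n}({\bf r})\simeq\lambda^{2n}\,\Phi_n(r_\parallel/L,\ {\bf r}_\perp/\lambda),\qquad\lambda=L^{1/\Delta}.
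\label{main}
\end{equation}
\emph{Moreover,}
\begin{align}
S_{2n}({\bf r})&\simeq A_n(\lambda^{-\xi/2}r_\parallel,\ {\bf r}_\perp)&&\text{if }r_\perp/\lambda\to0,
\label{inner}\\
S_{2n}({\bf r})&\simeq K_n\,[\mu(0)Lr_\perp^{1-\xi/2}]^n&&\text{if }r_\perp/\lambda\to\infty .
\label{outer}
\end{align}
\emph{The constant $K_n$ is finite and positive, and so is $A_n$ away from the origin.} In particular (\ref{new}) holds, with $A_n^\perp=A_n(0,e)$ and $A_n^\parallel=A_n(1,0)$.

It suffices to prove this along sequences for which $r_\perp/\lambda$ has a limit in $[0,\infty]$. Apply (\ref{scale}) with $b=\lambda$ if that limit is finite, and with $b=r_\perp$ otherwise. In both cases $b\to\infty$ and $\epsilon=b/L\to0$. So the new cutoff $m'=mb$ tends to zero, and the ensemble tends to its fixed point.

Put $w=Lb^{-\Delta}$. It equals one in the first case and tends to zero in the second. The new separation ${\bf r}'=(x',y')=(wr_\parallel/L,{\bf r}_\perp/b)$ is bounded, and $x'\to0$. We may assume that ${\bf r}'$ and ${\bf r}'/r'$ converge. Formula (\ref{rep}) becomes
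\begin{equation}
\frac{S_{2n}}{(wb^2r'^2)^n}=(2n-1)!!\,\Big\langle\Big(\int dk\,dq\,dt\,\hC(wk,q)\,|G|^2\Big)^n\Big\rangle,
\label{resc}
\end{equation}
where $G=[e^{ikx'}\psi_{k,\epsilon q}(t,y')-\psi_{k,\epsilon q}(t,0)]/r'$. Expand the power as an $n$-fold integral of $\langle\prod_j|G_j|^2\rangle$.

\emph{Pointwise convergence.} Suppose ${\bf r}'$ has a nonzero limit. By (\ref{lip}) we may replace ${\bf r}'$ by that limit, and the moments then converge by section~\ref{sec:fp}. Suppose instead that ${\bf r}'\to0$. By (\ref{diff}) we may replace $G$ by $[ikx'\psi(t,0)+y'\cdot\nabla\psi^s(0)]/r'$, with an error $O(s^{\xi/4})+o(1)$ in every $\|\cdot\|_p$. The gradient only inserts the weight $B_s/2s$, so these moments also converge by section~\ref{sec:fp}. Letting $s\to0$ gives the integrand of (\ref{An}).

\emph{Domination.} H\"older's inequality gives $\langle\prod_j|G_j|^2\rangle\le\prod_j\|G_j\|_{2n}^2$. Combine (\ref{decayM}) with (\ref{lip}), noting that $\Gamma\tau\le1$:
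\[
\|G\|_{2n}^2\le C_n\Psi(k)e^{-c_n(\Gamma t)^\delta}
+C\epsilon^2q^2e^{-2\epsilon^2q^2t}\,{\bf 1}_{t<|k|^{-2/\Delta}}.
\]
Here $\Psi=k^2+|k|^{2/\Delta}$ if $b=\lambda$, and $\Psi=\min(1,k^2+|k|^{2/\Delta})$ if $b=r_\perp$. There are three contributions.

(1) The second term, integrated over $t$ and $k$, is at most
\[
C\int dk\,\min(1,\epsilon^2q^2|k|^{-2/\Delta})=C'(\epsilon|q|)^\Delta .
\]
Since $\hC$ decays rapidly in $q$, uniformly in $k$, its total contribution is $O(\epsilon^\Delta)$.

(2) In the first term, the region $|k|<m'^\Delta$ contributes
\[
O\Big(m'^{\xi}\int_0^{m'^\Delta}k^{2/\Delta-2}\,dk\Big)=O(m'^\Delta).
\]

(3) Elsewhere $\Gamma=|k|^{2/\Delta}$, and the $t$ integral of the first term is $C_n\Psi|k|^{-2/\Delta}$. For $b=\lambda$ this is integrable against $\hC(k,q)$. For $b=r_\perp$ it is integrable against $\sup_{k'}\hC(k',q)$, because $2/\Delta>1$.

The majorant is thus a fixed integrable function, plus terms that tend to zero both pointwise and in integral. We may therefore pass to the limit in (\ref{resc}). The limit is finite, and equals
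\[
A_n(\lim{\bf r}'/r'),\qquad \Phi_n(\lim{\bf r}')/\lim r'^{2n},\qquad K_n\mu(0)^n
\]
when $r_\perp/\lambda$ tends to zero, to a positive number or to infinity, respectively.

The same argument applies to the right side of (\ref{main}), for which the ensemble is already at the fixed point and $\epsilon=0$. It gives the same three limits. They are positive, by $\Phi_n\ge\Phi_1^n$ and (\ref{twosided}) with $n=1$. This proves (\ref{main})--(\ref{outer}).

\medskip
The failure of the longitudinal law in (\ref{old}) does not depend on our choice of forcing. For any spectral measure $\Pi$, equations (\ref{rep}) and (\ref{decayM}) give
\begin{equation}
S_{2n}(r_\parallel,0)^{1/n}\le C_n\,r_\parallel^2\int\Pi(dk\,dq)\,\big(|k|^{\xi/\Delta}+m^\xi\big).
\label{any}
\end{equation}
At fixed $r_\parallel$ the right side tends to zero as $m\to0$ and the forcing is dilated, whatever the order of these limits.

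For $n=1$ the rapid-change fixed point offers an independent check. The function $F_k(y)=\int_0^\infty\langle\psi_k(t,y)\overline{\psi_k(t,0)}\rangle dt$ solves $(-2\partial_y^2+ck^2|y|^\xi)F_k=1$, and $F_k(y)=|k|^{-2/\Delta}F_1(|k|^{1/\Delta}y)$. Also
\[
\Phi_1(x,y)=2\int dk\,\mu(k)[F_k(0)-F_k(y)\cos kx].
\]
Expansion at the origin gives $A_1^\perp=1/(2D)$ and $A_1^\parallel=F_1(0)\int\mu(k)|k|^{\xi/\Delta}dk$. For large $|y|$, the substitution $k\to k|y|^{-\Delta}$ gives the power $|y|^{1-\xi/2}$.

\section{Probability tails of the increments}\label{sec:tails}

Consider the scalar increment divided by $S_2^{1/2}$, in any of the three limits (\ref{new}). It has the law of a standard normal variable times the independent factor $\sigma/S_2^{1/2}$. By section~\ref{sec:IR}, all moments of $\sigma^2/S_2$ converge. By (\ref{twosided}), their limits obey
\[
m_n^{1/n}\le Cn^{\beta+2/(2+\xi)}\le Cn^2 .
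\]
Thus Carleman's condition on the half-line, $\sum m_n^{-1/2n}=\infty$, is satisfied. The normalized increment therefore converges in law, with all its moments, to a variable $Z$.

In case R, (\ref{twosided}) gives $cn^{1/\alpha}\le\|Z\|_{2n}\le Cn^{1/\alpha}$, where
\begin{equation}
\frac1\alpha=\frac12+\frac{\xi}{d_*(2+\xi)}+
\begin{cases}
0,& r_\perp=0,\\[2pt]
\dfrac1{2+\xi},& r_\parallel=0,\ r_\perp\ll\lambda,\\[8pt]
\dfrac{2-\xi}{4(2+\xi)},& r_\perp\gg\lambda .
\end{cases}
\label{alphas}
\end{equation}
Markov's inequality gives ${\rm Prob}(|Z|>e\|Z\|_{2n})\le e^{-2n}$. The Paley--Zygmund inequality gives
\[
{\rm Prob}(|Z|>\tfrac12\|Z\|_{2n})\ge\tfrac12\big(\|Z\|_{2n}/\|Z\|_{4n}\big)^{4n}\ge e^{-Cn}.
\]
Choosing $n$ proportional to $z^\alpha$, we obtain for all large $z$
\begin{equation}
\exp(-Cz^\alpha)\le{\rm Prob}(|Z|>z)\le\exp(-cz^\alpha).
\label{tails}
\end{equation}
In case F the same argument proves (\ref{tails}) for the longitudinal increment, and the upper bound in the two transverse ranges.

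All exponents in (\ref{alphas}) are smaller than the Gaussian value $2$, and none depends on the shape of the forcing. The Kolmogorov point $\varepsilon=8/3$, $\eta=4/3$ has $\xi=4/3$. In $d=3$ the three lines then give $\alpha=5/3$, $10/9$ and $20/13$.

\section{Conclusion}\label{sec:conc}

We have determined the leading inertial-range behaviour of all equal-time structure functions in the random shear model, for $d\ge2$, $0<\xi<2$ and any $\eta$. The results compare with the RG analysis of \cite{AM} as follows.

(i) The dimension $\Delta=1+\xi/2$ is confirmed. So are the operator dimensions $s\xi$ found there, in the sense that each power $r_\parallel^{2s}$ in (\ref{inner}) comes with the factor $\lambda^{-s\xi}$. However, the limit of $S_{2n}$ as $L\to\infty$ at fixed ${\bf r}$ is $A_n^\perp r_\perp^{2n}$, which does not depend on $r_\parallel$ at all. The power $r_\parallel^{2n/\Delta}$ is allowed by scaling, but its amplitude is zero.

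(ii) The width of the forcing correlator is left unspecified in \cite{AM}. It matters, because a longitudinal width $L$ corresponds to the much shorter transverse length $\lambda=\ell(L/\ell)^{1/\Delta}$. At the Kolmogorov point $\lambda=\ell^{2/5}L^{3/5}$, and $S_{2n}\propto(Lr_\perp^{1/3})^n$ above it. In the rapid-change model, (\ref{outer}) reads in dimensional form
\[
S_{2n}\simeq K_n\big[\mu(0)Lr_\perp^{1-\xi/2}/\sqrt{D_0\nu_0}\,\big]^n .
\]
Since $\lambda\to0$ with $\nu_0$, this is the transverse range that remains at small diffusivity.

(iii) In the sector $\eta>0$, $0<\varepsilon-\eta<2$, the scaling functions depend on the two exponents only through $\varepsilon-\eta$. For the stationary structure functions, with the velocity normalized at the scale $\ell$, this proves the assertion of \cite{AM} that no crossover line passes through the Kolmogorov point.

(iv) The scaling exponents are continuous across the line $\eta=0$, but the longitudinal tail exponent is not, because $d_*$ drops from $d+1$ to $d-1$. For $d=3$ and $\xi=4/3$ it jumps from $5/3$ to $10/7$.

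Several questions remain open. The range $\xi\ge2$ is not covered. In case F the transverse tails are bounded only from above, and those bounds need not be sharp. The tails (\ref{tails}) refer to the limiting laws, with $L\to\infty$ taken first, and the constant multiplying $z^\alpha$ has not been found.

\end{document}
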